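\documentclass[11pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks

\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\on}{^{\otimes n}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
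\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Covert Communication over Channels with Action-Dependent States Without Key Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the lower bound of ZivariFard and Wang on the covert capacity of channels with action-dependent state information (ADSI), for non-causal state knowledge and a secret key of negligible rate. The original proof generates keys from the states by Wyner-Ziv coding and random binning. We generate no key. The Gel'fand-Pinsker index of each block becomes part of the label of the next action codeword, and the receiver decodes backward. The analysis consists of two applications of the basic soft-covering lemma and one linear recursion. It proves a stronger statement, which drops one of the two rate bounds and three of the four information constraints, and it also yields the bound for causal state knowledge. Like the original scheme, ours lets the actions depend on the states of earlier blocks. The definition of a code printed in the original paper omits this dependence, and we show by an example that the bound is false without it.
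\end{abstract}

\section{Introduction}
A transmission is covert if the receiver can decode it while a warden, who watches another output of the channel, cannot tell that it took place. Over a point-to-point discrete memoryless channel, this requirement typically limits the transmitter to the order of $\sqrt N$ bits in $N$ channel uses \cite{Bloch16,Wang16}. Knowledge of a random channel state can remove the limit. Positive covert rates are obtained in \cite{Lee18} with a shared secret key, and in \cite{Keyless22} with keys extracted from the state.

We consider channels with ADSI, introduced by Weissman \cite{Weissman10}. The transmitter first selects actions, which govern the law of the states, and then selects the channel inputs knowing the states. ZivariFard and Wang \cite[Theorem~1]{ZW25} give a lower bound on the covert capacity of these channels when the key has negligible rate. Their proof is the only one we know. It uses three codebooks per block, two random binning maps, key splitting and a Wyner-Ziv decoder. A multi-codebook resolvability calculation then gives five rate conditions, and Fourier-Motzkin elimination removes eight auxiliary rates.

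In this paper, we prove that bound with one superposition codebook per block and with explicit rates. Arrange the codewords in an array, with a row for each action codeword and a column for each Gel'fand-Pinsker index \cite{GP80}. We make the column used in one block part of the row label in the next. Each column is then an ordinary random code with independent entries, large enough to fool the warden and small enough to be decoded. Its position in the array is hidden from the warden, so it can be reused as randomness. The receiver learns that position by decoding the next block first.

One point about the model must be made at the outset. The scheme in \cite{ZW25} chooses actions using the states of earlier blocks, although \cite[Definition~1]{ZW25} does not list the states among the arguments of the action encoder. We prove the theorem in full in the model that this scheme uses. Under the printed definition the theorem is false (Proposition~\ref{prop:example}), and we prove it there under one additional inequality (Proposition~\ref{prop:nonadaptive}).

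The ingredients of our scheme are known. The superposition codebook is from \cite{Weissman10}, and the analysis of the likelihood encoder through an ideal distribution is from \cite{Cuff13,Song16}. Closest to our covert analysis are \cite{Bunin20,ZCW25}, where part of the index chosen by a likelihood encoder is shown to be a secret key, for channels without actions. Randomness hidden from a channel output is recycled across blocks in \cite{Chou18,Helal20}. Actions that depend on past states are studied, without a warden, in \cite{CM12}. Backward decoding is due to \cite{WvdM85}; in \cite{LW23} it is combined with a bin index that selects the next cloud center. Our final blocks play the part of the tail of a convolutional code \cite{Viterbi67}. What we add is the observation that passing on the \emph{whole} index, without binning, reduces both covertness and reliability to statements about a single column. We use no result of \cite{ZW25}.

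\textit{Notation:} All alphabets are finite, logarithms are to base 2, and $[B]\triangleq\{1,\dots,B\}$. Boldface letters are sequences of length $n$, and $P\on$ is a product distribution or a memoryless channel. Relative entropy is denoted by $\bbD$, and $\bbV(P,Q)\triangleq\frac12\sum_z|P(z)-Q(z)|$.

Section~\ref{sec:model} describes the model, Section~\ref{sec:results} contains the results and the example, and Section~\ref{sec:conclusions} concludes. The main proof is Appendix~\ref{app:main}, and the two standard lemmas it uses are proved in Appendix~\ref{app:lemmas}.

\section{System Model}
\label{sec:model}
In each time slot, an action $A$ produces a state $S$ through $Q_{S|A}$. The state and the input $X$ then produce the receiver's output $Y$ and the warden's output $Z$ through $W_{YZ|XS}$. Both channels are memoryless. An idle transmitter uses the innocent symbols $a_0$ and $x_0$, so that the warden sees independent samples from
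\begin{equation*}
Q_0(z)\triangleq\sum_sQ_{S|A}(s|a_0)W_{Z|XS}(z|x_0,s).
\end{equation*}

\begin{definition}
\label{def:code}
A code of length $N$ and rate $R$ consists of:
\begin{itemize}
\item a message $M$ of $\lceil NR\rceil$ uniform bits, a secret key $K$ of $\kappa_N$ uniform bits, and local randomness $\Omega$ at the transmitter, all independent;
\item an action encoder that computes $A_t$ from $(M,K,\Omega,S^{t-1})$;
\item a channel encoder that computes $X_t$ from $(M,K,\Omega,S^N)$ in the non-causal case, and from $(M,K,\Omega,S^t)$ in the causal case;
\item a decoder that computes an estimate $\hat M$ from $(Y^N,K)$.
\end{itemize}
The code is \emph{non-adaptive} if the action encoder ignores $S^{t-1}$.
\end{definition}

The code is known to the warden. A rate $R$ is achievable if some sequence of codes of rate $R$ satisfies
\begin{equation}
\bbP(\hat M\ne M)\to0,\qquad \bbD\big(P_{Z^N}\|Q_0^{\otimes N}\big)\to0,\qquad \kappa_N/N\to0.\label{eq:achievable}
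\end{equation}
The suprema of the achievable rates in the non-causal and causal cases are denoted by $\mathrm C_{\mathrm{NC}}$ and $\mathrm C_{\mathrm C}$.

\begin{remark}[The Action Encoder]
\label{rem:model}
The codes of \cite[Definition~1]{ZW25} are non-adaptive, but the code in \cite[Appendix~A]{ZW25} is not. Its action codeword in block $b\ge3$ is $a^n(m_b,k_{1,b-2})$, where $k_{1,b-2}$ is extracted from the states of block $b-2$. Our action in block $b$ uses the states up to block $b-1$. Interleaving two independent copies of our code, on the odd and the even blocks, gives the same delay as in \cite{ZW25} and at most doubles the error probability and the divergence. We therefore need no more adaptivity than the original scheme.
\end{remark}

We use the soft-covering lemma \cite{Wyner75,Hayashi06,Cuff13} and an elementary bound on relative entropy.

\begin{lemma}[Soft Covering]
\label{lem:cover}
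For every distribution $P_{AUS}$ and every $\gamma>0$ there is $c>0$ such that the following holds for all $n$ and all $\ell\ge2^{n(\bbI(U;S|A)+\gamma)}$. If $\bA\sim P_A\on$ and, given $\bA$, the sequences $\bU(1),\dots,\bU(\ell)$ are drawn independently from $P_{U|A}\on(\cdot|\bA)$, then
\begin{equation*}
\bbE\,\bbV\Big(\frac1\ell\sum_{i=1}^\ell P_{S|AU}\on\big(\cdot|\bA,\bU(i)\big),\;P_{S|A}\on(\cdot|\bA)\Big)\le2\cdot2^{-cn}.
\end{equation*}
\end{lemma}

\begin{lemma}
\label{lem:KL}
If $P(z)\le\beta Q(z)$ for all $z$, then $\bbD(P\|Q)\le\bbV(P,Q)\log(e\beta)$.
\end{lemma}

\section{Main Results}
\label{sec:results}
We first state one lower bound and derive from it the non-causal and causal bounds of \cite{ZW25}. We then examine non-adaptive codes.

\subsection{Non-Causal ADSI at the Transmitter}
\begin{theorem}
\label{thm:main}
Let
\begin{equation*}
\calG\triangleq\left\{P_{ASUXYZ}:\;
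\begin{aligned}
&P_{ASUXYZ}=P_AQ_{S|A}P_{UX|AS}W_{YZ|XS}\\
&\bbI(A,U;Y)\ge\bbI(A,U;Z)\\
&P_Z=Q_0
\end{aligned}\right\},
\end{equation*}
where $U$ takes values in any finite set, and let $r(P)\triangleq\bbI(A,U;Y)-\bbI(U;S|A)$. For every $P\in\calG$, every rate $0\le R<r(P)$ is achievable with non-causal ADSI. In particular,
\begin{equation*}
\mathrm C_{\mathrm{NC}}\ge\sup_{P\in\calG}r(P).
\end{equation*}
If $\bbI(A,U;Y)>\bbI(A,U;Z)$, these rates are achievable with no key at all.
\end{theorem}

Theorem~\ref{thm:main} is proved in Appendix~\ref{app:main}. It contains the main theorem of \cite{ZW25}, which we restate with its original labels.

\begin{corollary}[{\cite[Theorem~1]{ZW25}}]
\label{cor:NC}
Let $R\ge0$ and $P_{ASUVXYZ}=P_AP_{U|A}P_VQ_{S|AUV}P_{X|US}W_{YZ|XS}$ satisfy
\begin{align}
&R<\bbI(A,U;Y)-\bbI(U;S|A),\tag{a}\\
&R<\bbI(A,U,V;Y)-\bbI(U,V;S|A),\tag{b}\\
&Q_{S|A}(s|a)=\textstyle\sum_{u,v}P_{U|A}(u|a)P_V(v)Q_{S|AUV}(s|a,u,v),\tag{c}\\
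&\bbI(V;Y|A,U)>\bbI(V;Z),\tag{d}\\
&\bbI(A,U,V;Y)\ge\bbI(A,U,V;Z),\tag{e}\\
&\bbI(A,U,V;Y)\ge\bbI(A,V;Z)+\bbI(U;S|A),\tag{f}\\
&\bbI(A,U,V;Y)+\bbI(V;Y|A,U)\ge\bbI(A,V;Z)+\bbI(U,V;S|A),\tag{g}\\
&P_Z=Q_0,\tag{h}\\
&|\mathcal U|\le|\mathcal A||\mathcal S||\mathcal X|+4,\qquad|\mathcal V|\le(|\mathcal A||\mathcal S||\mathcal X|+4)^2.\tag{i}
\end{align}
Then $\mathrm C_{\mathrm{NC}}\ge R$.
\end{corollary}
\begin{proof}
Take the pair $(U,V)$ as the auxiliary variable in Theorem~\ref{thm:main}. By (c), the distribution factors as $P_AQ_{S|A}P_{UVX|AS}W_{YZ|XS}$. By (e) and (h), it belongs to $\calG$. Condition (b) says that $R<r(P)$.
\end{proof}

\begin{remark}[Comparison with the Original Statement]
Conditions (a), (d), (f), (g) and (i) are not used, and neither is the independence of $V$ and $(A,U)$. Equality is allowed in (e), and this is the only case in which we use a key. We do not claim that the supremum in Theorem~\ref{thm:main} is strictly larger than the original one for some channel.
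\end{remark}

\subsection{Causal ADSI at the Transmitter}
The same code gives \cite[Theorem~3]{ZW25}. The hypotheses below are a subset of those imposed there.

\begin{corollary}
\label{cor:C}
Let $P_{ASUVXYZ}=P_AP_{U|A}P_VQ_{S|AV}P_{X|US}W_{YZ|XS}$ satisfy $\sum_vP_V(v)Q_{S|AV}(s|a,v)=Q_{S|A}(s|a)$, (e) and (h). Then
\begin{equation*}
\mathrm C_{\mathrm C}\ge\bbI(A,U,V;Y)-\bbI(V;S|A).
\end{equation*}
\end{corollary}
\begin{proof}
Treat $\tilde A=(A,U)$ as the action of a channel that ignores the second coordinate, and take $V$ as the auxiliary variable. Since $U-A-(S,V)$ is a Markov chain, $P_{S|\tilde A}=Q_{S|A}$ and $\bbI(V;S|\tilde A)=\bbI(V;S|A)$. Theorem~\ref{thm:main} therefore gives the stated rate. The code of Appendix~\ref{app:main} draws each input symbol from $P_{X|\tilde AVS}=P_{X|US}$, which involves only the current symbols of $\tilde A$ and $S$. The Gel'fand-Pinsker index can thus be chosen after the block has ended, and the code is causal.
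\end{proof}

\subsection{Non-Adaptive Actions and an Example}
Let $\mathcal A=\{0,1,a_0\}$ and $S=(S',S'')$. The bit $S'$ equals $A$ if $A\in\{0,1\}$, and is uniform if $A=a_0$. The bit $S''$ is uniform and independent of $(A,S')$. The channel ignores $X$ and outputs
\begin{equation*}
Z=S',\qquad Y=(\tilde Y,S''),
\end{equation*}
where $\tilde Y$ is $S'$ erased independently with probability $1/2$. Thus $Q_0$ is uniform on $\{0,1\}$.

\begin{proposition}
\label{prop:example}
For this channel, conditions (a)--(i) can be met for every $0\le R<1/2$, but non-adaptive codes achieve no positive rate.
\end{proposition}
\begin{proof}
Let $A$ be uniform on $\{0,1\}$, let $U$ and $X$ be constant, and let $V=S''$. Conditions (c), (h) and (i) hold, and both (a) and (b) read $R<1/2$. Conditions (d)--(g) read $1>0$, $\frac32\ge1$, $\frac32\ge1$ and $\frac52\ge2$.

Now let non-adaptive codes of rate $R$ satisfy \eqref{eq:achievable}. The bits $S''_1,\dots,S''_N$ are independent of $(M,K,\tilde Y^N)$, so Fano's inequality gives
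\begin{align*}
NR-o(N)&\le\bbI(M,K;\tilde Y^N)
\overset{(1)}{\le}\sum_{t=1}^N\bbI(M,K,Z^{t-1};\tilde Y_t)
\overset{(2)}{=}\frac12\sum_{t=1}^N\bbI(M,K,Z^{t-1};Z_t)\\
&\le\frac12\big[N-\bbH(Z^N|M,K)\big]
\le\frac12\big[N-\bbH(Z^N)+\bbH(M,K)\big]
\overset{(3)}{=}\frac{NR}2+o(N),
\end{align*}
where
\begin{itemize}
\item[(1)] holds because $\tilde Y^{t-1}$ is obtained from $Z^{t-1}$ by independent erasures;
\item[(2)] holds because $\tilde Y_t$ is $Z_t$ erased independently with probability $1/2$;
\item[(3)] follows from \eqref{eq:achievable}, since $N-\bbH(Z^N)=\bbD(P_{Z^N}\|Q_0^{\otimes N})$.
\end{itemize}
Hence $R=0$.
\end{proof}

In this example, $S''$ is a secret shared by the legitimate terminals, but it is useless unless it reaches the action encoder. So \cite[Theorem~1]{ZW25} has to be read with adaptive actions. Non-adaptive codes do suffice when the message alone has enough entropy to disguise the actions.

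\begin{proposition}
\label{prop:nonadaptive}
If $P\in\calG$ and $\bbI(A;Z)\le r(P)$, then every rate $0\le R<r(P)$ is achievable by non-adaptive codes with non-causal ADSI.
\end{proposition}

This is essentially \cite[Corollary~1]{ZW25}. It is not needed for Theorem~\ref{thm:main}, and is proved in Appendix~\ref{app:nonadaptive}.

\section{Conclusions}
\label{sec:conclusions}
We proved the non-causal and causal covert rates of \cite{ZW25} without generating a secret key, by passing the Gel'fand-Pinsker index from each block to the next. Besides $P_Z=Q_0$, the only constraint that remains is $\bbI(A,U;Y)\ge\bbI(A,U;Z)$. Both proofs let the actions depend on past states, and the example shows that this cannot be avoided in general.

\appendices

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}
Fix $P\in\calG$ and $0\le R<r(P)$, and write $T\triangleq(A,U)$. For $0<3\gamma<r(P)-R$, let
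\begin{equation*}
R_M\triangleq r(P)-3\gamma,\qquad R_I\triangleq\bbI(U;S|A)+\gamma,\qquad R_K\triangleq\max\{0,\,\bbI(T;Z)-\bbI(T;Y)+3\gamma\}.
\end{equation*}
Since $P\in\calG$, we have $R_K\le3\gamma$. Let $\calM$, $\calI$ and $\calK$ be the sets of binary strings of lengths $\lceil nR_M\rceil$, $\lceil nR_I\rceil$ and $\lceil nR_K\rceil$. Let $\calJ\triangleq\calM\times\calK\times\calI$ be the set of \emph{labels}. Then
\begin{equation}
|\calI|\ge2^{n(\bbI(U;S|A)+\gamma)},\qquad|\calJ|\ge2^{n(\bbI(T;Z)+\gamma)},\qquad|\calM||\calI|\le4\cdot2^{n(\bbI(T;Y)-2\gamma)}.\label{eq:sizes}
\end{equation}
Fix integers $B_0>R_I/\gamma$ and $B>B_0$ with $(1-B_0/B)R_M>R$. We use $B$ blocks of length $n$ and let $n\to\infty$.

\subsection{Codebook Generation}
Independently for each block $b\in[B]$ and each label $j\in\calJ$, draw $\bA_b(j)\sim P_A\on$. Given $\bA_b(j)$, draw $\bU_b(j,i)$, $i\in\calI$, independently from $P_{U|A}\on(\cdot|\bA_b(j))$. Put $\bT_b(j,i)\triangleq(\bA_b(j),\bU_b(j,i))$. Each $\bT_b(j,i)$ has law $P_T\on$, and \emph{codewords with different labels are independent}.

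\subsection{Encoding}
The key is $(K_1,\dots,K_B)\in\calK^B$ and the message is $(M_1,\dots,M_{B-B_0})\in\calM^{B-B_0}$. The transmitter draws $M_{B-B_0+1},\dots,M_B\in\calM$ and $I_0\in\calI$ uniformly from its local randomness. In block $b$, it proceeds as follows.
\begin{enumerate}
\item It forms the label $J_b\triangleq(M_b,K_b,I_{b-1})$, takes the actions $\bA_b(J_b)$, and observes the states $\bS_b$.
\item It chooses $I_b=i$ with probability proportional to $P_{S|T}\on(\bS_b|\bT_b(J_b,i))$, or uniformly if all these numbers are zero.
\item It sends $\bX_b\sim P_{X|TS}\on(\cdot|\bT_b(J_b,I_b),\bS_b)$, where $P_{X|TS}(\cdot|a,u,s)\triangleq P_{X|AS}(\cdot|a,s)$ if $P_{AUS}(a,u,s)=0$.
\end{enumerate}

For a fixed codebook, we compare this real system with an ideal system $\Gamma$. Under $\Gamma$, the variables $I_0$ and $M_b,K_b,I_b$, $b\in[B]$, are independent and uniform. Given them, the blocks are independent, and $(\bS_b,\bX_b,\bY_b,\bZ_b)$ has law $P_{SXYZ|T}\on(\cdot|\bT_b(J_b,I_b))$.

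By Bayes' rule and the Markov chain $T-(X,S)-(Y,Z)$, the two systems generate $(I_b,\bX_b,\bY_b,\bZ_b)$ in the same way once $J_b$, $\bS_b$ and the past are given. They differ only in the law of $\bS_b$ given $J_b$ and the past. Run them with the same $I_0$, messages and keys, and couple the states maximally in each block for as long as the runs agree. Since $J_b$ is uniform under $\Gamma$, the first disagreement occurs in block $b$ with probability at most
\begin{equation*}
\alpha_b\triangleq\frac1{|\calJ|}\sum_{j\in\calJ}\bbV\Big(\frac1{|\calI|}\sum_{i\in\calI}P_{S|T}\on\big(\cdot|\bT_b(j,i)\big),\;Q_{S|A}\on\big(\cdot|\bA_b(j)\big)\Big).
\end{equation*}
The two joint laws are therefore within $\sum_b\alpha_b$ in total variation. Lemma~\ref{lem:cover} and the first inequality in \eqref{eq:sizes} give, on average over the codebook,
\begin{equation}
\bbE\,\alpha_b\le2\cdot2^{-c_1n}\quad\text{for some }c_1>0.\label{eq:alpha}
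\end{equation}

\subsection{Covert Analysis}
Let $\pi$ be the uniform distribution on $\calI$. Under $\Gamma$, the label $J_b$ is uniform and independent of $I_b$, so
\begin{equation*}
\eta_b\triangleq\bbV\big(\Gamma_{\bZ_bI_b},\,Q_0\on\times\pi\big)=\frac1{|\calI|}\sum_{i\in\calI}\bbV\Big(\frac1{|\calJ|}\sum_{j\in\calJ}P_{Z|T}\on\big(\cdot|\bT_b(j,i)\big),\;Q_0\on\Big).
\end{equation*}
For each $i$, the codewords in the inner sum are independent with law $P_T\on$, and $P_Z=Q_0$. Apply Lemma~\ref{lem:cover} with $A$ constant and $(T,Z)$ in place of $(U,S)$. The second inequality in \eqref{eq:sizes} gives
\begin{equation}
\bbE\,\eta_b\le2\cdot2^{-c_2n}\quad\text{for some }c_2>0.\label{eq:eta}
\end{equation}

Let $\delta_b\triangleq\bbV\big(\Gamma_{\bZ_1\cdots\bZ_bI_b},\,Q_0^{\otimes nb}\times\pi\big)$, so that $\delta_0=0$. Under $\Gamma$, the pair $(\bZ_b,I_b)$ is generated from $I_{b-1}$ and fresh randomness. If $(\bZ_1,\dots,\bZ_{b-1},I_{b-1})$ had law $Q_0^{\otimes n(b-1)}\times\pi$, this step would produce the law $Q_0^{\otimes n(b-1)}\times\Gamma_{\bZ_bI_b}$. Data processing and the triangle inequality thus give $\delta_b\le\delta_{b-1}+\eta_b$. Hence, in the real system,
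\begin{equation}
\bbV\big(P_{Z^{nB}},Q_0^{\otimes nB}\big)\le\sum_{b=1}^B(\alpha_b+\eta_b).\label{eq:TV}
\end{equation}

In the real system, every pair of symbols $(a,s)$ that occurs has $P_{AS}(a,s)>0$. By the convention in step 3, every pair $(s,x)$ that occurs has $P_{SX}(s,x)>0$. So every output symbol of the warden lies in the support of $P_Z=Q_0$. If $\mu$ is the smallest nonzero value of $Q_0$, Lemma~\ref{lem:KL} applies with $\beta=\mu^{-nB}$. Together with \eqref{eq:alpha}--\eqref{eq:TV}, it gives
\begin{equation}
\bbE\,\bbD\big(P_{Z^{nB}}\|Q_0^{\otimes nB}\big)\le2B\big(2^{-c_1n}+2^{-c_2n}\big)\log\big(e\mu^{-nB}\big)\to0.\label{eq:covert}
\end{equation}

\subsection{Decoding}
Let
\begin{equation*}
\calT\triangleq\big\{(\mathbf t,\mathbf y):P_{Y|T}\on(\mathbf y|\mathbf t)>2^{n(\bbI(T;Y)-\gamma)}P_Y\on(\mathbf y)\big\}.
\end{equation*}
The decoder keeps a list $\calL_b$ of candidates for $I_b$, starting from $\calL_B\triangleq\calI$. For $b=B,\dots,1$, it forms
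\begin{equation*}
\calD_b\triangleq\big\{j\in\calM\times\{K_b\}\times\calI:\;(\bT_b(j,i),\bY_b)\in\calT\text{ for some }i\in\calL_b\big\},
\end{equation*}
and lets $\calL_{b-1}$ be the set of last coordinates of the labels in $\calD_b$. For $b\le B-B_0$, it outputs the first coordinate of the label in $\calD_b$ if there is exactly one, and declares an error otherwise.

We analyze this decoder under $\Gamma$ with the random codebook, conditioned on all the true indices. These indices are independent of the codebook. By the law of large numbers, with probability tending to one, $(\bT_b(J_b,I_b),\bY_b)\in\calT$ for all $b$. On that event, downward induction gives $I_b\in\calL_b$ and $J_b\in\calD_b$ for all $b$.

It remains to bound the number $F_b\triangleq|\calD_b\setminus\{J_b\}|$ of false labels. For $j\ne J_b$, the codeword $\bT_b(j,i)$ is independent of $\bY_b$. By Markov's inequality, $(\bT_b(j,i),\bY_b)\in\calT$ with probability at most $2^{-n(\bbI(T;Y)-\gamma)}$. The list $\calL_b$ depends only on later blocks, so it is independent of the codebook and the output of block $b$. The union bound and the third inequality in \eqref{eq:sizes} give
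\begin{equation}
\bbE F_b\le\rho\,\bbE|\calL_b|,\qquad\rho\triangleq|\calM||\calI|\,2^{-n(\bbI(T;Y)-\gamma)}\le4\cdot2^{-n\gamma}.\label{eq:false}
\end{equation}
Since $|\calL_{b-1}|\le1+F_b$, we obtain the recursion
\begin{equation*}
\bbE|\calL_{b-1}|\le1+\rho\,\bbE|\calL_b|.
\end{equation*}
Once $\rho\le1/2$, it yields $\bbE|\calL_b|\le2+\rho^{B-b}|\calI|$. Because $B_0\gamma>R_I$, for every $b\le B-B_0$ we have
\begin{equation*}
\bbP(F_b\ge1)\le\rho\big(2+\rho^{B_0}|\calI|\big)\to0.
\end{equation*}
The average error probability under $\Gamma$ therefore vanishes. By \eqref{eq:alpha}, so does that of the real system.

\subsection{Choice of the Code}
By \eqref{eq:covert} and the preceding subsection, the sum of the error probability and the divergence vanishes on average, and hence along some sequence of codebooks. For a general length $N$, take $n=\lfloor N/B\rfloor$ and use $(a_0,x_0)$ in the remaining slots, which adds no divergence. For large $N$, the code carries $(B-B_0)\lceil nR_M\rceil\ge\lceil NR\rceil$ bits. We fill the surplus positions with local random bits. The key has $B\lceil nR_K\rceil\le3\gamma N+B$ bits.

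If $\bbI(T;Y)>\bbI(T;Z)$, a small $\gamma$ gives $R_K=0$, and no key is used. In general, take $\gamma=1/\nu$ for each large integer $\nu$. There is $N_\nu$ such that, for every $N\ge N_\nu$, some code of rate $R$ has $\kappa_N\le4N/\nu$ and has error probability and divergence at most $1/\nu$. Choose the $N_\nu$ increasing, and use these codes for $N_\nu\le N<N_{\nu+1}$. This gives \eqref{eq:achievable}.\hfill$\square$

\section{Proofs of Lemmas~\ref{lem:cover} and~\ref{lem:KL}}
\label{app:lemmas}
\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We follow the truncation argument of \cite{Hayashi06,Cuff13}. Condition on $\bA$, and put $q\triangleq P_{S|A}\on(\cdot|\bA)$ and $p_i\triangleq P_{S|AU}\on(\cdot|\bA,\bU(i))$. The $p_i$ are independent and identically distributed, with mean $q$. Let $\tau\triangleq2^{n(\bbI(U;S|A)+\gamma/2)}$. Write $p_i=p_i'+p_i''$, where $p_i'$ equals $p_i$ at the points where $p_i\le\tau q$ and is zero elsewhere. Pointwise, $\bbE(p_i')^2\le\tau q^2$. Bounding the first part by its standard deviation and the second by twice its mean gives
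\begin{equation*}
\bbE\Big|\frac1\ell\sum_ip_i-q\Big|\le q\sqrt{\tau/\ell}+2\,\bbE p_1''.
\end{equation*}
Sum over the state sequences, halve, and average over $\bA$. The expected distance is at most
\begin{equation*}
\frac12\,2^{-n\gamma/4}+\bbP\bigg(\frac1n\sum_{t=1}^n\log\frac{P_{S|AU}(S_t|A_t,U_t)}{P_{S|A}(S_t|A_t)}>\bbI(U;S|A)+\frac\gamma2\bigg),
\end{equation*}
where the triples $(A_t,U_t,S_t)$ are independent with law $P_{AUS}$. The summands have mean $\bbI(U;S|A)$ and lie in an interval of some finite length $\Delta>0$. By Hoeffding's inequality, the probability is at most $\exp(-n\gamma^2/(2\Delta^2))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:KL}]
Let $f=P/Q$ on the support of $Q$. If $f\le1$, then $f\log f\le0$. If $1<f\le\beta$, then $f\log f=(f-1)\log f+\log f\le(f-1)\log(e\beta)$. Average under $Q$ and use $\bbE_Q\max\{f-1,0\}=\bbV(P,Q)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:nonadaptive}}
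\label{app:nonadaptive}
Use the code of Appendix~\ref{app:main} with $B=1$, $B_0=0$, $R_K=4\gamma$ and $\calJ=\calM\times\calK$. The label no longer contains an earlier index, so the code is non-adaptive. The bound \eqref{eq:alpha} is unchanged. Only $|\calM|$ labels agree with the key, so the argument for \eqref{eq:false} gives $\bbE F_1\le\rho$.

It remains to show that $\bbE\,\bbV(\Gamma_{\bZ_1},q)$ is exponentially small, where $q\triangleq Q_0\on$. This is soft covering for a superposition code \cite{Cuff13}. By the hypotheses,
\begin{equation*}
|\calJ|\ge2^{n(\bbI(A;Z)+\gamma)},\qquad|\calJ||\calI|\ge2^{n(\bbI(T;Z)+\gamma)}.
\end{equation*}
Let $\tau_1\triangleq2^{n(\bbI(A;Z)+\gamma/2)}$ and $\tau_2\triangleq2^{n(\bbI(T;Z)+\gamma/2)}$. Repeat the proof of Lemma~\ref{lem:cover} with $p_{ji}\triangleq P_{Z|T}\on(\cdot|\bT_1(j,i))$. Let $p_{ji}'$ equal $p_{ji}$ at the points where both $P_{Z|A}\on(\cdot|\bA_1(j))\le\tau_1q$ and $p_{ji}\le\tau_2q$, and let it be zero elsewhere. The expected discarded mass is exponentially small by Hoeffding's inequality. Pointwise, $\bbE(p_{ji}')^2\le\tau_2q^2$, and for $i\ne i'$,
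\begin{equation*}
\bbE\big[p_{ji}'p_{ji'}'\big]=\bbE\Big[\big(\bbE[p_{ji}'|\bA_1(j)]\big)^2\Big]\le\tau_1q^2.
\end{equation*}
Terms with different labels are independent. The average of the $p_{ji}'$ therefore has variance at most
\begin{equation*}
q^2\Big(\frac{\tau_1}{|\calJ|}+\frac{\tau_2}{|\calJ||\calI|}\Big)\le2\cdot2^{-n\gamma/2}q^2.
\end{equation*}
This gives the required bound. Lemma~\ref{lem:KL} and the choice of the code then apply as in Appendix~\ref{app:main}, now with a key of $\lceil4\gamma N\rceil$ bits.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{Bloch16} M.~R. Bloch, ``Covert communication over noisy channels: A resolvability perspective,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~5, 2016.
\bibitem{Wang16} L.~Wang, G.~W. Wornell, and L.~Zheng, ``Fundamental limits of communication with low probability of detection,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016.
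\bibitem{Lee18} S.-H. Lee, L.~Wang, A.~Khisti, and G.~W. Wornell, ``Covert communication with channel-state information at the transmitter,'' \emph{IEEE Trans. Inf. Forensics Security}, vol.~13, no.~9, 2018.
\bibitem{Keyless22} H.~ZivariFard, M.~R. Bloch, and A.~Nosratinia, ``Keyless covert communication via channel state information,'' arXiv:2003.03308.
\bibitem{Weissman10} T.~Weissman, ``Capacity of channels with action-dependent states,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~11, 2010.
\bibitem{ZW25} H.~ZivariFard and X.~Wang, ``Covert communication via action-dependent states,'' arXiv:2501.13212, 2025.
\bibitem{GP80} S.~I. Gel'fand and M.~S. Pinsker, ``Coding for channel with random parameters,'' \emph{Probl. Control Inf. Theory}, vol.~9, no.~1, 1980.
\bibitem{Cuff13} P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.
\bibitem{Song16} E.~C. Song, P.~Cuff, and H.~V. Poor, ``The likelihood encoder for lossy compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~4, 2016.
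\bibitem{Bunin20} A.~Bunin, Z.~Goldfeld, H.~H. Permuter, S.~Shamai, P.~Cuff, and P.~Piantanida, ``Key and message semantic-security over state-dependent channels,'' arXiv:1708.04283.
\bibitem{ZCW25} H.~ZivariFard, R.~A. Chou, and X.~Wang, ``Covert communication and key generation over quantum state-dependent channels,'' arXiv:2511.17504, 2025.
\bibitem{Chou18} R.~A. Chou, M.~R. Bloch, and J.~Kliewer, ``Empirical and strong coordination via soft covering with polar codes,'' arXiv:1608.08474.
\bibitem{Helal20} N.~Helal, M.~Bloch, and A.~Nosratinia, ``Cooperative resolvability and secrecy in the cribbing multiple-access channel,'' arXiv:1811.11649.
\bibitem{CM12} C.~Choudhuri and U.~Mitra, ``Action dependent strictly causal state communication,'' arXiv:1202.0934, 2012.
\bibitem{WvdM85} F.~M.~J. Willems and E.~C. van~der Meulen, ``The discrete memoryless multiple-access channel with cribbing encoders,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~3, 1985.
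\bibitem{LW23} A.~Lapidoth and L.~Wang, ``State-dependent DMC with a causal helper,'' arXiv:2304.12687, 2023.
\bibitem{Viterbi67} A.~J. Viterbi, ``Error bounds for convolutional codes and an asymptotically optimum decoding algorithm,'' \emph{IEEE Trans. Inf. Theory}, vol.~13, no.~2, 1967.
\bibitem{Wyner75} A.~D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, 1975.
\bibitem{Hayashi06} M.~Hayashi, ``General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, 2006.
\end{thebibliography}

\end{document}
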